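\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{Spectral flow of monopole insertion \\ in interacting topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Ii}{{\cal I}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\SF}{{\rm Sf}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\id}{{\rm id}}
\newcommand{\dd}{{\rm d}}
\newcommand{\UN}{{\rm U}(N)}
\newcommand{\jb}[1]{\langle #1\rangle}
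\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\EndProof}{\hfill$\Box$\vspace{.2cm}}

\begin{document}
\maketitle

\begin{abstract}
For independent fermions in even dimension, the insertion of a non-abelian monopole produces a spectral flow equal to the strong topological invariant. This theorem of Carey and Schulz-Baldes is extended here to gapped ground states of interacting lattice fermions. The interaction has to be short range and invariant under the gauge group of the monopole, but need be neither weak nor translation invariant. A many-body spectral flow is constructed which reduces to the usual one in the absence of interactions. It equals the charge pumped by the Schr\"odinger evolution during the insertion, and it equals a many-body Chern number given by a non-linear St\v{r}eda formula. For invertible ground states it is an integer. Without invertibility it can be fractional in every even dimension $d\geq 4$.
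\end{abstract}

\section{Overview}

Laughlin's argument \cite{Lau} detects the topology of a two-dimensional insulator by threading a magnetic flux through it. Building on \cite{DS}, Carey and Schulz-Baldes \cite{CS} found its counterpart in every even dimension $d=2k$. The flux tube becomes a non-abelian monopole, and the number of eigenvalues crossing the Fermi level is the strong invariant. Both sides of this identity are one-particle notions and lose their meaning once the fermions interact. The purpose of this paper is to remove the assumption of independent particles.

For $d=2$ the interacting theory is well developed. Quantization on tori was proved in \cite{HM,BBDF}. Flux insertion in the infinite plane was treated by Kapustin and Sopenko \cite{KS1} and by Bachmann, Shapiro and Tauber \cite{BST}, who also recover the one-particle spectral flow. These two works are the closest predecessors of the present one. In higher dimension, field theory predicts that an instanton binds a charge given by the Chern number \cite{QHZ}, and real-valued invariants of Hall type were constructed for gapped lattice states in \cite{KS2,AKY}. For the related higher Thouless pumps, there is a physical argument for quantization in \cite{KSp} and a proof for $d=2$ in \cite{AKS}. To our knowledge, no interacting version of the theorem of \cite{CS} was known for any $d>2$.

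The two-dimensional proofs use that the potential of a flux tube can be gauged away outside a half-line. For $d>2$ this is impossible, because the field strength of the monopole decays only as $|x|^{-2}$. Moreover, the perturbation of the Hamiltonian is not summable, and there is no general stability theorem for many-body gaps which would control it even far from the origin. The approach taken here uses only the gap of the unperturbed system.

\subsection{Review of the one-particle result}
\label{sec-Review}

Let $h$ be a finite range Hamiltonian on $\ell^2(\ZM^d,\CM^n)$ and $\mu\notin\sigma(h)$. The phase of the dual Dirac operator has an off-diagonal entry $V:\RM^d\setminus\{0\}\to\UN$ with $N=2^{k-1}$, called the Dirac phase below. Coupling $h_0=h\otimes\one_N$ to the potential $\alpha V^*\dd V$ gives a path $h_\alpha$. With $P=\chi(h_0\leq\mu)$, the results of \cite{CS} are:
\begin{itemize}
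\item[(i)] $h_\alpha-h_0$ is compact and $h_1=V^*h_0V$.
\item[(ii)] The spectral flow of $\alpha\in[0,1]\mapsto h_\alpha$ through $\mu$ is $\Ind(PVP)$.
\end{itemize}
For covariant Hamiltonians this index is the top Chern number \cite{PS}.

\subsection{Generalization to interacting systems}

Now let $H$ be a short range, $\UN$-invariant many-body Hamiltonian with a gapped ground state $\omega$. The invariance is what is needed to couple $H$ to a $\UN$ gauge field. It holds for the second quantization of $h\otimes\one_N$ plus any density-density interaction. The monopole insertion is a path $H_\alpha$ from $H$ to its gauge transform by $V$.

An eigenvalue crossing $\mu$ upwards removes one particle from the ground state. The many-body spectral flow $\SF(\omega,V)$ is accordingly defined as the charge lost by the ground state along the path. The precise definition is \eqref{eq-SfDef}, and the results are as follows.
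\begin{itemize}
\item[(a)] Without interaction, $\SF(\omega,V)$ is the spectral flow in (ii) (Theorem~\ref{theo-Free}).
\item[(b)] If $\omega$ is invertible, the $H_\alpha$ are represented by selfadjoint operators on one Hilbert space, all commuting with one charge operator. The charges of the ground states at $\alpha=0$ and $\alpha=1$ differ by $\SF(\omega,V)$, which is thus an integer (Theorem~\ref{theo-Invertible}).
\item[(c)] For every gapped $\omega$, inserting the monopole during a time $1\leq T\leq cR$ pumps the charge $\SF(\omega,V)+O(R^{2d}T^{-\infty})$ into the cube of radius $R$ (Theorem~\ref{theo-Pump}).
\item[(d)] For every gapped $\omega$,
$$
\SF(\omega,V)\;=\;\deg(V)\;\Ch_d(\omega)\;,
$$
where $\deg(V)=\pm1$ for the Dirac phase (Theorem~\ref{theo-Chern}). Here $\Ch_d(\omega)$ is a bulk quantity, defined without any monopole by the response of order $k$ of the density to a constant field.
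\item[(e)] For every even $d\geq4$ there is a gapped $\omega$ with $\SF(\omega,V)\notin\ZM$ (Theorem~\ref{theo-Fractional}).
\end{itemize}
Nothing is assumed on the spectrum of $H_\alpha$ for $0<\alpha<1$. Items (b) and (d) together prove the integer quantization of this non-linear Hall response for invertible states in all even dimensions. By (e), the hypothesis of invertibility cannot be dropped.

\subsection{Organization of the paper and omissions}

Section~\ref{sec-Setup} describes the setting and Section~\ref{sec-Dressed} the perturbation theory on which all proofs rest. The spectral flow is constructed in Section~\ref{sec-SF}, where (a) and (b) are proved. Sections~\ref{sec-Pump}, \ref{sec-Chern} and \ref{sec-Fractional} contain (c), (d) and (e). The chirality flow of \cite{CS} in odd dimension is not considered, nor are mobility gaps. We expect $\Ch_d(\omega)$ to be a component of the invariant of \cite{KS2}, but this is neither proved nor used.

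\section{Monopoles in many-body systems}
\label{sec-Setup}

\subsection{General set-up}

Throughout, $d=2k$ and $N\geq k$. Furthermore $|x|$ is the maximum norm and $\jb{x}=1+|x|$. Observables are elements of the CAR algebra over $\ell^2(\ZM^d,\CM^n\otimes\CM^N)$. The particle number at $x$ is $n_x$, and $Q_R=\sum_{|x|\leq R}n_x$ for integer $R\geq1$. A map $u:\ZM^d\to\UN$ defines an automorphism by $\gamma_u(c^*(f))=c^*(uf)$. An observable is {\em symmetric} if it is fixed by $\gamma_u$ for all constant $u$, and {\em neutral} if it is fixed by all constant phases. Neutral observables are even. Composition of maps is written as a product.

Let $\EM_{x,r}$ be the trace-preserving conditional expectation onto the algebra of the cube of radius $r$ around $x$, and
$$
\|a\|_{\nu,x}\;=\;\|a\|\,+\,\sup_{r\geq0}\,(1+r)^\nu\,\|a-\EM_{x,r}a\|\;.
$$
Each $\gamma_u$ preserves these norms. The observables for which all of them are finite form an algebra $\Aa$. An {\em interaction} is a family $F=(F_x)_{x\in\ZM^d}$ of selfadjoint neutral observables with $\sup_x\|F_x\|_{\nu,x}<\infty$ for all $\nu$. Continuity of paths of interactions refers to these seminorms. Let us set $\delta_F a=\sum_x\imath[F_x,a]$. Maps on $\Aa$ act on interactions term by term, so that $\delta_{\delta_FG}=[\delta_F,\delta_G]$. An interaction is {\em short range} if $F_x=\sum_rF_{x,r}$, with $F_{x,r}$ selfadjoint, neutral, supported in the cube of radius $r$ around $x$, and of norm at most $Ce^{-\sigma r}$ for some $\sigma>0$.

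The following locality estimates will be used. The first two can be found in Section~2 of \cite{BTW}, and the third is the Lieb-Robinson bound for fermions \cite{NSY}. They remain true if the $F_x$ are merely even.
\begin{itemize}
\item[(L1)] If $a$ is even, $\|[a,a']\|_{\nu,y}\leq C_{\nu,m}\jb{x-y}^{-m}\|a\|_{\nu+m,x}\|a'\|_{\nu+m,y}$.
\item[(L2)] A bounded continuous path of interactions $F(t)$ generates unique automorphisms $\beta_t$ with $\beta_0=\id$ and $\partial_t\beta_t=\beta_t\delta_{F(t)}$ on $\Aa$. The ratio $\|\beta_s^{-1}\beta_ta\|_{\nu,y}/\|a\|_{\nu,y}$ is bounded by a polynomial in $|t-s|$ which depends only on $\nu$ and the bounds on $F$.
\item[(L3)] If the $F(t)$ are uniformly short range, there is $v>0$ such that for even $a$ and $r\geq v|t-s|$ one has $\|(\id-\EM_{y,r})\beta_s^{-1}\beta_ta\|\leq C_\nu(1+r)^{-\nu}\|a\|_{\nu,y}$.
\end{itemize}

\noindent{\bf Standing hypothesis.} {\em $H$ is a short range interaction with symmetric terms $H_{x,r}$, and $\omega$ is a gapped ground state of $H$, namely there is $g>0$ such that for all local $a$}
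\begin{equation}
\label{eq-Gap}
-\imath\,\omega(a^*\delta_Ha)\;\geq\;g\,\big(\omega(a^*a)-|\omega(a)|^2\big)\;.
\end{equation}
In the GNS representation $(\Hh,\pi,\Omega)$ this says that the Hamiltonian annihilates $\Omega$ and is at least $g$ on $\Omega^\perp$. Such a state is pure. By the Goldstone theorem (Section~3 of \cite{BTW}) it inherits the continuous symmetries of $H$, so that $\omega\gamma_u=\omega$ for constant $u$.

The gap enters through the filter of Hastings and Wen \cite{HW}. Choose a real Schwartz function $\zeta$ of integral $1$ whose Fourier transform is supported in $(-g,g)$, and set
$$
\Jj\;=\;\int dt\,\zeta(t)\,e^{t\delta_H}\;,
\qquad
\Ii\;=\;-\int dt\,\zeta(t)\int_0^tds\;e^{s\delta_H}\;.
$$
By (L2) these maps are bounded for each $\|\cdot\|_{\nu,x}$, uniformly in $x$. They commute with $\delta_H$ and send interactions to interactions. The spectral theorem gives $\pi(\Jj a)\Omega=\omega(a)\Omega$, and the same holds for $a^*$. Hence
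\begin{equation}
\label{eq-Filter}
\id\;=\;\Jj+\delta_H\Ii\;,
\qquad
\omega([\Jj a,a'])\;=\;0\quad\mbox{for all }a,a'\in\Aa\;.
\end{equation}
In particular, $\omega\delta_F\Jj=0$ and $\omega\delta_{\Jj F}=0$ for every interaction $F$.

\subsection{Insertion of the monopole}

Let $A$ be a smooth ${\rm u}(N)$-valued $1$-form on $\RM^d$, and let $u_x(y)$ be the parallel transport of $\dd+A$ along the segment from $x$ to $y$. The minimally coupled Hamiltonian is $H(A)_x=\gamma_{u_x}H_x$. Because $H_x$ is symmetric, every smooth $u:\RM^d\to\UN$ satisfies
\begin{equation}
\label{eq-Cov}
H(u^*Au+u^*\dd u)\;=\;\gamma_u^{-1}H(A)\;.
\end{equation}

Let $V:\RM^d\setminus\{0\}\to\UN$ be smooth and homogeneous of degree $0$, for example the Dirac phase. With any choice of $V(0)$, its restriction to $\ZM^d$ is {\em slowly varying}, in the sense that
\begin{equation}
\label{eq-Slow}
\|V(x)-V(y)\|\;\leq\;C\,|x-y|\,\jb{y}^{-1}\;.
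\end{equation}
For a symmetric $a$ supported in the cube of radius $r$ around $x$, comparison with the constant $V(x)$ gives
\begin{equation}
\label{eq-SymDecay}
\|\gamma_V^{\pm1}a-a\|\;\leq\;C\,(1+r)^{d+1}\jb{x}^{-1}\|a\|\;.
\end{equation}
A {\em monopole insertion} is a path $\alpha\in[0,1]\mapsto H_\alpha$ of short range interactions such that, for some $\sigma>0$ and all $j\geq0$,
\begin{equation}
\label{eq-Insertion}
H_0=H\;,\qquad H_1=\gamma_V^{-1}H\;,\qquad
\|\partial_\alpha^j(H_{\alpha,x,r}-H_{x,r})\|\;\leq\;C_j\,e^{-\sigma r}\jb{x}^{-1}\;.
\end{equation}
The main example is $H_\alpha=H(\alpha V^*\dd V)$, where the transport along segments meeting the unit cube is replaced by $\exp(\alpha\log(V(y)^*V(x)))$. Indeed, then $\|\partial^j_\alpha(u_x(y)-\one)\|\leq C_j\jb{x-y}^{j+1}\jb{x}^{-1}$. Another example is the second quantization of the path $h_\alpha-\mu$ of \cite{CS}, if the free choices at the origin are made smoothly in $\alpha$. By \eqref{eq-SymDecay}, the straight line from $H_0$ to $H_1$ is a third.

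\subsection{Flows with decaying generators}

A {\em weight} is a function $w:\ZM^d\to(0,1]$ with $w(x)\leq\jb{x-y}w(y)$. Examples are constants, $\jb{x}^{-1}$, and maxima of weights. For an interaction $F$, a linear map $K$ on $\Aa$ and a functional $\phi$, being $O(w^p)$ means respectively
$$
\|F_y\|_{\nu,y}\leq C_\nu w(y)^p\;,\qquad
\|Ka\|_{\nu,y}\leq C_\nu w(y)^p\|a\|_{\nu',y}\;,\qquad
|\phi(a)|\leq Cw(y)^p\|a\|_{\nu',y}\;,
$$
for all $\nu$, $y$ and $a$, with suitable $\nu'$. Orders add under composition, and $F=O(w^p)$ implies $\delta_F=O(w^p)$ by (L1). {\em In all statements involving a general weight, the constants in the conclusion depend on those in the hypotheses, but not otherwise on $w$.}

A {\em $w$-flow} is an automorphism $\beta=\beta_1$ as in (L2) with $F(t)=O(w)$ uniformly in $t\in[0,1]$. It satisfies $\beta-\id=O(w)$. Taking logarithms site by site shows that $\gamma_u$ is a $w$-flow if $\|u(x)-\one\|\leq Cw(x)$. In particular, every $\gamma_u$ is a $1$-flow.

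\begin{proposi}
\label{prop-Flows}
The $w$-flows form a normal subgroup of the group of $1$-flows. For each $p$, a $w$-flow can be written as $\beta=\beta'e^{\delta_U}$, where $U=O(w)$ and $\beta'$ has a generator which is $O(w^p)$.
\end{proposi}

\Proof If $F$ and $F'$ generate $\beta_t$ and $\theta_t$, then
\begin{equation}
\label{eq-Quotient}
\beta_t\theta_t^{-1}\quad\mbox{is generated by}\quad\theta_t(F-F')\;.
\end{equation}
For fixed $\theta$, the path $\theta\beta_t\theta^{-1}$ is generated by $\theta F$. This proves the first claim.

For a $C^1$-path $U(t)$ with $U(0)=0$ and $\partial_tU=O(w)$, the path $e^{\delta_{U(t)}}$ is generated by $F'=\int_0^1dr\,e^{-r\delta_U}\partial_tU$. Suppose $F-F'=O(w^j)$, which holds for $j=1$ with $U=0$. Add $\int_0^t(F-F')$ to $U(t)$. By Duhamel's formula $e^{-r\delta_U}$ changes by $O(w^j)$, so $F'$ changes by $F-F'+O(w^{j+1})$. After finitely many steps $F-F'=O(w^p)$, and \eqref{eq-Quotient} concludes the proof. \EndProof

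The identity $e^{\delta_U}-\id=\delta_U\int_0^1dt\,e^{t\delta_U}$ shows, for $U=O(w)$, that
\begin{equation}
\label{eq-Log}
\omega\delta_U=O(w^j)\qquad\Longrightarrow\qquad \omega e^{\delta_U}-\omega\;=\;\omega\delta_U+O(w^{j+1})\;.
\end{equation}

Next let us turn to charge conservation. A {\em boundary term} is a family $b^R=\sum_xb_x^R$ with $\|b^R_x\|_{\nu,x}\leq C_{\nu,m}\jb{|x|-R}^{-m}$ for all $\nu$ and $m$, uniformly in $R$. Maps which are $O(1)$ send boundary terms to boundary terms. Set $w_R=\max_{|x|=R}w(x)$. Item (iii) below is a version of Bloch's theorem on the absence of stationary currents, with the argument of \cite{BF}.

\begin{proposi}
\label{prop-Boundary}
Let $F$ be an interaction and $\theta$ a $1$-flow.
\begin{itemize}
\item[{\rm (i)}] $\delta_FQ_R$, $\;\theta Q_R-Q_R$ and $Q_R-\Jj Q_R$ are boundary terms.
\item[{\rm (ii)}] A functional which is $O(w^p)$ is bounded by $CR^{d-1}w_R^p$ on a boundary term. If $F=O(w^p)$, then $\|\delta_F\theta Q_R\|\leq CR^{d-1}w_R^p$.
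\item[{\rm (iii)}] If $\omega\delta_F=O(w^p)$, then $|\omega(\delta_F\theta Q_R)|\leq CR^{d-1}w_R^p$.
\end{itemize}
\end{proposi}

\Proof Decompose $F_x$ into the neutral pieces $(\EM_{x,r}-\EM_{x,r-1})F_x$, where $\EM_{x,-1}=0$. Such a piece commutes with $Q_R$ unless $r\geq||x|-R|$, and taking the commutator increases its norm at most by a factor $C(1+r)^d$. Thus
$$
\|[F_x,Q_R]\|_{\nu,x}\;\leq\;C\jb{|x|-R}^{-m}\|F_x\|_{\nu',x}\;.
$$
This gives (i), because $\theta-\id=\int_0^1dt\,\theta_t\delta_{F'(t)}$ for a generator $F'$ of $\theta$, and $\id-\Jj=\Ii\delta_H$. Item (ii) follows by summing over $x$ with $w(x)\leq\jb{|x|-R}w_R$. For (iii), note that $\theta Q_R-\Jj Q_R$ is a boundary term and that $\omega\delta_F\Jj=0$. \EndProof

\section{Dressed ground states}
\label{sec-Dressed}

Let $H'=H+O(w)$. A {\em dressed state of order $p$} for $H'$ is a state $\phi=\omega\beta$, with $\beta$ a $w$-flow, such that $\phi\delta_{H'}=O(w^p)$. It replaces the ground state of $H'$ in the region where $w$ is small. Existence follows from the expansion used in many-body adiabatic theory \cite{BDF,Teu,HT}, here with a small parameter that depends on the position.

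\begin{proposi}
\label{prop-Exist}
Let $p\geq2$ and $0\leq\epsilon\leq\inf w$. Let $s\in[0,1]\mapsto W(s)$ be a smooth path of interactions which is $O(w)$ together with all its derivatives. Then there are smooth paths $S=O(w)$, $Y=O(w)$ and $E=O(w^p)$ such that
\begin{equation}
\label{eq-Normal}
e^{\delta_S}\delta_{H+W}\,-\,\epsilon\,\partial_se^{\delta_S}\;=\;\delta_G\,e^{\delta_S}\;,
\qquad G\;=\;H+\Jj Y+E\;.
\end{equation}
They do not depend on $w$. At a point $s$ where all derivatives of $W$ vanish, $S(s)$ does not depend on $\epsilon$, and it vanishes if also $W(s)=0$. For $\epsilon=0$, all three depend only on $W(s)$ and vanish with it, and $\omega e^{\delta_S}$ is a dressed state of order $p$ for $H+W(s)$.
\end{proposi}

\Proof The left side of \eqref{eq-Normal} equals $\delta_{G'}e^{\delta_S}$ with
$$
G'\;=\;e^{\delta_S}(H+W)\,-\,\epsilon\int_0^1dr\;e^{r\delta_S}\partial_sS\;.
$$
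Insert $S=S_1+\ldots+S_{p-1}$ and expand the exponentials by Taylor's formula with integral remainder. Assign degree $1$ to $W$ and $\epsilon$, and degree $j$ to $S_j$. For $1\leq j<p$ the terms of degree $j$ are $\delta_{S_j}H+Y_j$, where $Y_1=W$ and $Y_j$ involves only $H$, $W$, $\epsilon$ and $S_1,\ldots,S_{j-1}$ with their derivatives. Define recursively $S_j=\Ii Y_j$. Then $Y_j$, $S_j$ and their derivatives are $O(w^j)$, and the sum $E$ of all terms of degree at least $p$ is $O(w^p)$.

The interactions $\delta_{S_j}H$ and $-\delta_HS_j$ define the same derivation, and $Y_j-\delta_HS_j=\Jj Y_j$ by \eqref{eq-Filter}. This proves \eqref{eq-Normal} with $Y=\sum_jY_j$. Every term of $S_j$ contains $W$ or one of its derivatives, and every term containing $\epsilon$ contains a derivative of $W$. Together with $\omega\delta_G=\omega\delta_E=O(w^p)$, this implies the other claims. \EndProof

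The next result says that dressed states are unique and gauge covariant up to $O(w^p)$.

\begin{proposi}
\label{prop-Unique}
Let $\phi'$ and $\phi''$ be dressed states of order $p$ for $H'=H+O(w)$ and $H''=H+O(w)$. Suppose that $H''-\gamma_u^{-1}H'=O(w^p)$, where $\|u(x)-u_0\|\leq Cw(x)$ for a constant unitary $u_0$. Then $\phi''-\phi'\gamma_u=O(w^p)$.
\end{proposi}

\Proof If $\phi'=\omega\beta'$, then $\phi'\gamma_u=\omega\,(\gamma_{u_0}^{-1}\beta'\gamma_{u_0})\,\gamma_{u_0^*u}$ is a dressed state for $H''$. So it suffices to compare two dressed states $\omega\beta_1$ and $\omega\beta_2$ for $H''$.

Set $K=\beta_2H''=H+O(w)$. By Proposition~\ref{prop-Flows}, $\beta_1\beta_2^{-1}=e^{\delta_U}+O(w^p)$ with $U=O(w)$. Both $\omega\delta_K$ and $\omega e^{\delta_U}\delta_K$ are $O(w^p)$. Assume $\omega\delta_U=O(w^j)$ for some $j<p$, which is true for $j=1$. Then \eqref{eq-Log} and $\delta_K=\delta_H+O(w)$ give $\omega\delta_U\delta_H=O(w^{j+1})$. Due to \eqref{eq-Filter},
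$$
\omega\delta_U\;=\;\omega\delta_U\Jj+\omega\delta_U\delta_H\Ii\;=\;O(w^{j+1})\;.
$$
By induction $\omega\delta_U=O(w^p)$, and therefore $\omega\beta_1\beta_2^{-1}-\omega=O(w^p)$. \EndProof

The gauge transformations of interest are close to a constant only locally. For them, the proposition is applied with the weights
\begin{equation}
\label{eq-LocalWeight}
w^{(y)}(x)\;=\;\min\{1,\,w(y)\jb{x-y}\}\;,
\end{equation}
which satisfy $w^{(y)}\geq w$ and $w^{(y)}(y)=w(y)$, and the conclusion is read at the site $y$. In particular, let $w(x)=\jb{x}^{-1}$ and let $V$ be slowly varying. Choosing $H'=H$, $\phi'=\omega$, $u=V$ and $u_0=V(y)$ for each $y$, one finds that every dressed state $\phi$ of order $p$ for $\gamma_V^{-1}H$ satisfies
\begin{equation}
\label{eq-Endpoint}
\phi-\omega\gamma_V\;=\;O(\jb{x}^{-p})\;.
\end{equation}

\section{The many-body spectral flow}
\label{sec-SF}

\subsection{Definition and basic properties}

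At $\alpha=1$ there are two states: the true ground state $\omega\gamma_V$ of $H_1$, and the dressed state which is obtained continuously from $\omega$. By \eqref{eq-Endpoint} their densities have a summable difference, and its sum will be the spectral flow. The point is to show that this sum does not depend on the dressing.

Let $\Kk$ be the group of $\jb{x}^{-1}$-flows. It plays the role of the unitaries which are compact perturbations of the identity. Let $\Gg$ be the group of $1$-flows $\eta$ with $\omega\eta-\omega=O(\jb{x}^{-d-1})$. For $\eta\in\Gg$ and any $1$-flow $\theta$, Proposition~\ref{prop-Boundary} shows that
\begin{equation}
\label{eq-q}
q(\eta)\;:=\;\sum_x\,(\omega\eta-\omega)(n_x)\;=\;\lim_{R\to\infty}(\omega\eta-\omega)(\theta Q_R)\;.
\end{equation}

\begin{proposi}
\label{prop-q}
The map $q:\Gg\to\RM$ is a homomorphism which vanishes on $\Gg\cap\Kk$.
\end{proposi}

\Proof The first claim follows from $\omega\eta\eta'-\omega=(\omega\eta-\omega)\eta'+(\omega\eta'-\omega)$ and \eqref{eq-q} with $\theta=\eta'$. For $\eta\in\Gg\cap\Kk$, write $\eta=\beta'e^{\delta_U}$ as in Proposition~\ref{prop-Flows}, with $w=\jb{x}^{-1}$ and $p=d+1$. Then $\omega e^{\delta_U}-\omega=O(w^p)$, so that $\omega\delta_U=O(w^p)$ by induction on $j$ in \eqref{eq-Log}. Now
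$$
(\omega\eta-\omega)(Q_R)\;=\;\omega\big((\beta'-\id)e^{\delta_U}Q_R\big)\,+\,\int_0^1dt\;\omega\big(\delta_Ue^{t\delta_U}Q_R\big)\;.
$$
Both terms are $O(R^{-2})$, by Proposition~\ref{prop-Boundary}(ii) and (iii) respectively. \EndProof

Let $V$ be slowly varying and $\omega\beta$ a dressed state of order $p>d$ for $\gamma_V^{-1}H$. Then $\beta\gamma_V^{-1}\in\Gg$ by \eqref{eq-Endpoint}. Proposition~\ref{prop-q} therefore allows us to define
\begin{equation}
\label{eq-SfDef}
\SF(\omega,V)\;=\;q(\eta)\;,\qquad\mbox{for any }\;\eta\in\Gg\cap\Kk\gamma_V^{-1}\;.
\end{equation}
This number depends only on $\omega$ and $V$. As $\gamma_Vn_x=n_x$, it equals $\sum_x(\omega\beta-\omega\gamma_V)(n_x)$ for every $\beta\in\Kk$ with $\omega\beta-\omega\gamma_V=O(\jb{x}^{-d-1})$.

\begin{proposi}
\label{prop-Properties}
Let $V$ and $V'$ be slowly varying.
\begin{itemize}
\item[{\rm (i)}] $\SF(\omega,VV')=\SF(\omega,V)+\SF(\omega,V')$.
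\item[{\rm (ii)}] $\SF(\omega,V(\,\cdot\,-z))=\SF(\omega,V)$ for $z\in\ZM^d$.
\item[{\rm (iii)}] Let $\theta$ be a $1$-flow whose generator has symmetric terms. If $\omega\theta$ satisfies the standing hypothesis for some Hamiltonian, then $\SF(\omega\theta,V)=\SF(\omega,V)$.
\end{itemize}
\end{proposi}

\Proof Item (i) holds because $\Kk$ is normal and $q$ is a homomorphism. In (ii) the two cosets of $\Kk$ coincide, since $V(x-z)-V(x)=O(\jb{x}^{-1})$. For (iii), let $F$ generate $\theta$. By \eqref{eq-SymDecay}, $\gamma_V\theta\gamma_V^{-1}$ is generated by $F+O(\jb{x}^{-1})$. Hence $\theta$ commutes with $\gamma_V$ modulo $\Kk$, by \eqref{eq-Quotient}. If $\eta$ is as in \eqref{eq-SfDef}, then $\theta^{-1}\eta\theta$ can thus be used for the state $\omega\theta$. It gives $\lim_R(\omega\eta-\omega)(\theta Q_R)=q(\eta)$. \EndProof

\subsection{Independent fermions}

\begin{theo}
\label{theo-Free}
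Let $h$ be selfadjoint on $\ell^2(\ZM^d,\CM^n)$ with $\|h(x,y)\|\leq Ce^{-\sigma|x-y|}$, and let $\mu\notin\sigma(h)$. Let $H$ be the second quantization of $(h-\mu)\otimes\one_N$ and $\omega$ the quasi-free state of $P=\chi(h\leq\mu)\otimes\one_N$. Then
$$
\SF(\omega,V)\;=\;\Ind(PVP)\;.
$$
In the situation of Section~\ref{sec-Review}, $\SF(\omega,V)$ is thus the spectral flow of $h_\alpha$ through $\mu$.
\end{theo}

\Proof Let us recall from \cite{ASS} the index $\Ind(P,P')$ of two projections with compact difference. It is additive, it equals $\Tr(P-P')$ when the difference is trace class, and $\Ind(P,U^*PU)=\Ind(PUP)$ for unitary $U$.

Apply Proposition~\ref{prop-Exist} to $H_1$ with $\epsilon=0$ and $p=2d+1$. Commutators and $\Ii$ preserve quadratic expressions. Thus $S$ is the second quantization of a selfadjoint operator $s$ with $\|s(x,y)\|\leq C_m\jb{x}^{-1}\jb{x-y}^{-m}$ for all $m$, and $s$ is compact. The states $\omega e^{\delta_S}$ and $\omega\gamma_V$ are quasi-free with projections $P'=e^{-\imath s}Pe^{\imath s}$ and $P_1=V^*PV$.

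The kernels of $P'$ and $P_1$ decay faster than any power of $|x-y|$. By \eqref{eq-Endpoint}, their difference is also bounded by $C\jb{x}^{-p}\jb{x-y}^{\nu}$ for some $\nu$. The geometric mean of these two bounds is summable in $x$ and $y$, so $P'-P_1$ is trace class. Therefore
$$
\SF(\omega,V)\;=\;\Tr(P'-P_1)\;=\;\Ind(P',P)+\Ind(P,P_1)\;=\;\Ind(PVP)\;,
$$
where $\Ind(P',P)=0$ because $e^{\imath s}-\one$ is compact. \EndProof

\subsection{Invertible ground states}

As in \cite{KS1,BST}, $\omega$ is called {\em invertible} if it can be disentangled after stacking with an even state $\bar\omega$ of a second fermion system on $\ZM^d$. This means that there is an automorphism $\theta$ of the joint CAR algebra, generated as in (L2) by even terms, such that $(\omega\otimes\bar\omega)\theta$ is a product $\omega_0$ of even pure states on the sites. No further symmetry is required of $\theta$ or $\bar\omega$.

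\begin{proposi}
\label{prop-Normal}
Let $\omega$ be invertible and $\omega_1$ an even pure state with $\omega_1-\omega=O(\jb{x}^{-d-1})$. Then $\omega_1$ is a vector state in the representation $\pi$.
\end{proposi}

\Proof Taking the partial expectation in $\bar\omega$ is a contraction which does not enlarge supports. Hence $\phi=(\omega_1\otimes\bar\omega)\theta$ satisfies $\phi-\omega_0=O(\jb{x}^{-d-1})$. Let $P_x$ be the even rank one projection which defines $\omega_0$ at $x$. Then $\sum_x\phi(\one-P_x)<\infty$.

For finite sets $X\subset Y$ put $\Pi=\prod_{x\in Y\setminus X}P_x$. By the Cauchy-Schwarz inequality,
$$
\|\phi-\phi(\Pi\,\cdot\,\Pi)\|\;\leq\;2\,\Big(\sum_{x\notin X}\phi(\one-P_x)\Big)^{1/2}\;.
$$
A weak-$*$ limit point $\phi_X$ as $Y\uparrow\ZM^d$ obeys the same bound, and $\phi_X(\one-P_x)=0$ for $x\notin X$. So $\phi_X$ is the product of an even positive functional on $X$ with $\omega_0$ outside $X$, and is normal in the representation of $\omega_0$. Letting $X\uparrow\ZM^d$, the norm limit $\phi$ is normal as well. Thus $\omega_1\otimes\bar\omega$ is normal in the representation of $\omega\otimes\bar\omega$, whose restriction to the first system is a multiple of $\pi$. Hence $\omega_1$ is $\pi$-normal and, being pure, a vector state. \EndProof

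Let $\hat Q$ be the generator of the constant phase rotations on $\Hh$, normalized by $\hat Q\Omega=0$. Its spectrum lies in $\ZM$.

\begin{theo}
\label{theo-Invertible}
Let $\omega$ be invertible and $H_\alpha$ a monopole insertion. There are $\beta_\alpha\in\Kk$ with $\beta_0=\id$ and selfadjoint operators $\hat H_\alpha$ on $\Hh$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] $\hat H_\alpha$ implements the dynamics of $H_\alpha$ in the representation $\pi\beta_\alpha$. It commutes with $\hat Q$ and is continuous in $\alpha$ in the strong resolvent sense.
\item[{\rm (ii)}] There are a unitary $\Uu$ and a real constant $e$ such that
$$
\Uu^*\hat H_0\,\Uu\;=\;\hat H_1+e\;,\qquad \Uu^*\hat Q\,\Uu\;=\;\hat Q+\SF(\omega,V)\;.
$$
\end{itemize}
In particular, the unique ground states of $\hat H_0$ and $\hat H_1$ have the charges $0$ and $-\SF(\omega,V)$, and $\SF(\omega,V)\in\ZM$.
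\end{theo}

\Proof Apply Proposition~\ref{prop-Exist} to $W=H_\alpha-H$ with $w=\jb{x}^{-1}$, $\epsilon=0$ and $p=2d+1$, and set $\beta_\alpha=e^{\delta_{S(\alpha)}}$. Then $\beta_\alpha\delta_{H_\alpha}\beta_\alpha^{-1}=\delta_{H+\Jj Y+E}$. The dynamics of $H+\Jj Y(\alpha)$ leaves $\omega$ invariant and commutes with the phase rotations. It is therefore implemented by a unitary group which fixes $\Omega$ and commutes with $\hat Q$. By Duhamel's formula this group is strongly continuous in $\alpha$. The sum $\sum_x\pi(E_x(\alpha))$ converges in norm, uniformly in $\alpha$. Adding it to the generator defines $\hat H_\alpha$, and (i) follows.

Let $\eta=\beta_1\gamma_V^{-1}$ and $\omega_1=\omega\eta^{-1}$. By \eqref{eq-Endpoint}, $\omega_1-\omega=O(\jb{x}^{-p})$, so $\omega_1$ is given by a unit vector $\Psi\in\Hh$ according to Proposition~\ref{prop-Normal}. Since $\omega_1\beta_1=\omega\gamma_V$, there is a unitary $\Uu$ with
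$$
\Uu\Psi\;=\;\Omega\;,\qquad\Uu\,\pi(\beta_1a)\,\Uu^*\;=\;\pi(\gamma_Va)\;.
$$
In the representation $\pi\gamma_V$ the dynamics of $H_1$ is implemented by $\hat H_0$. In both $\pi\gamma_V$ and $\pi\beta_1$ the phase rotations are implemented by $\hat Q$. By irreducibility, $\Uu^*\hat H_0\Uu=\hat H_1+e$ and $\Uu^*\hat Q\Uu=\hat Q-m$ with constants $e$ and $m$. Thus $\hat Q\Psi=m\Psi$ and $m\in\ZM$.

It remains to compute $m$. The observables $\tilde n_x=\Jj n_x-\omega(n_x)$ annihilate $\Omega$. Hence
$$
\|\pi(\tilde n_x)\Psi\|^2\;=\;(\omega_1-\omega)(\tilde n_x^2)\;\leq\;C\jb{x}^{-2d-1}\;,
$$
and $\Phi=\sum_x\pi(\tilde n_x)\Psi$ converges in norm. As $Q_R-\Jj Q_R$ is a boundary term with even summands, one has for local $a$
$$
\sum_{|x|\leq R}\pi(\tilde n_x)\pi(a)\Omega\;=\;\pi([\Jj Q_R,a])\Omega\;\longrightarrow\;\hat Q\,\pi(a)\Omega\;.
$$
Taking scalar products with $\Psi$ shows $\Phi=m\Psi$. Consequently
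$$
m\;=\;\lim_{R\to\infty}(\omega_1-\omega)(\Jj Q_R)\;=\;\lim_{R\to\infty}(\omega_1-\omega)(Q_R)\;=\;q(\eta^{-1})\;=\;-\SF(\omega,V)\;,
$$
by Propositions~\ref{prop-Boundary} and \ref{prop-q}. \EndProof

\noindent{\bf Example.} The states in Theorem~\ref{theo-Free} are invertible. Indeed, $\cos t\,(h-\mu)\otimes\sigma_3+\sin t\,\one\otimes\sigma_1$ is a gapped path ending in an on-site operator, and the second quantization of Kato's parallel transport along it provides $\theta$. Now let $h$ be periodic and of finite range, and add the Hubbard interaction $\lambda\sum_xn_x^2$. For small $\lambda$ the ground states on large tori remain unique and uniformly gapped \cite{Has,DRS}. The quasi-adiabatic flow \cite{HW,NSY} has a symmetric generator and yields a gapped ground state $\omega_\lambda$ in infinite volume. This state is invertible, and $\SF(\omega_\lambda,V)=\Ind(PVP)$ by Proposition~\ref{prop-Properties}(iii). \hfill$\diamond$

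\section{Charge pumped by the insertion}
\label{sec-Pump}

From here on $\omega$ need not be invertible. Fix a smooth function $\alpha:[0,1]\to[0,1]$ with $\alpha(0)=0$ and $\alpha(1)=1$, all of whose derivatives vanish at $0$ and $1$. Let the monopole be inserted during a time $T=1/\epsilon$. In the variable $s=t/T$ the Heisenberg evolution solves
$$
\epsilon\,\partial_s\tau_s\;=\;\tau_s\,\delta_{H(s)}\;,\qquad\tau_0=\id\;,\qquad H(s)=H_{\alpha(s)}\;.
$$

\begin{theo}
\label{theo-Pump}
For every monopole insertion there are constants $c>0$ and $C_p$ such that, for all $p$ and all $1\leq T\leq cR$,
$$
\big|\,\omega(\tau_1Q_R)-\omega(Q_R)-\SF(\omega,V)\,\big|\;\leq\;C_p\,R^{2d}\,T^{-p}\;.
$$
In particular, for any $\varrho\in(0,1)$ the pumped charge tends to $\SF(\omega,V)$ faster than any power of $1/R$ in the range $R^\varrho\leq T\leq cR$.
\end{theo}

\Proof Take $c=\min\{\frac14,\frac1{8v}\}$ with $v$ from (L3), and $p>d$. The weight $w=\max\{\epsilon,\jb{x}^{-1}\}$ equals $\epsilon$ for $|x|\geq R/4$. Apply Proposition~\ref{prop-Exist} to $W(s)=H(s)-H$, and let us compare $\psi_s=\omega e^{\delta_{S(s)}}$ with the true state $\phi_s=\omega\tau_s$. One has $\psi_0=\omega$. Furthermore $S(1)$ does not depend on $\epsilon$, so $\psi_1$ is a dressed state for $H_1$ with the weight $\jb{x}^{-1}$. By \eqref{eq-Endpoint},
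\begin{equation}
\label{eq-Pump1}
\psi_1(Q_R)-\omega(Q_R)\;=\;\SF(\omega,V)+O(R^{d-p})\;.
\end{equation}
From \eqref{eq-Normal} one gets
\begin{equation}
\label{eq-Pump2}
\epsilon\,\partial_s(\phi_s-\psi_s)(Q_R)\;=\;(\phi_s-\psi_s)(\delta_{H(s)}Q_R)\,+\,\omega(\delta_Ge^{\delta_S}Q_R)\;.
\end{equation}
The last term is $O(R^{d-1}\epsilon^p)$ by Proposition~\ref{prop-Boundary}(iii).

In the first term, $\delta_{H(s)}Q_R=\sum_yb_y$ is a boundary term with even summands. The sites $|y|<3R/4$ contribute $O(R^{-p})$ by the norm bound on $b_y$. For the other sites, set $E'=e^{-\delta_S}E=O(w^p)$. Differentiating $\psi_r\tau_r^{-1}\tau_s$ with respect to $r$ and using \eqref{eq-Normal} gives
$$
|(\phi_s-\psi_s)(b_y)|\;\leq\;T\,\sup_{r\leq s}\;\sum_x\big\|[E'_x(r),\tau_r^{-1}\tau_sb_y]\big\|\;.
$$
If $|x-y|\leq R/2$, then $|x|\geq R/4$ and $\|E'_x\|\leq C\epsilon^p$. These $x$ contribute at most $CR^d\epsilon^p\|b_y\|$ to the sum. If $|x-y|>R/2$, approximate both factors in disjoint cubes of radius about $|x-y|/3$. Since this radius exceeds $vT$, (L3) applies, and these $x$ contribute at most $CR^{-p}\|b_y\|_{\nu,y}$.

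Summing over $y$, the right side of \eqref{eq-Pump2} is $O(R^{2d-1}T^{1-p})$. Hence $(\phi_1-\psi_1)(Q_R)=O(R^{2d-1}T^{2-p})$. As $p$ can be taken arbitrarily large, \eqref{eq-Pump1} concludes the proof. \EndProof

\section{The many-body Chern number}
\label{sec-Chern}

For independent fermions, the top Chern number is a derivative of order $k$ of the density with respect to the magnetic field. This is the St\v{r}eda formula \cite{Str} in the generalized form of \cite{PS}. Here it will serve as the definition.

\subsection{Response to slowly varying fields}

Let $j_yA$ denote the Taylor coefficients of a potential $A$ at $y\in\RM^d$. The {\em order} of a monomial in these coefficients is its total number of space indices. Thus $A_j$ has order $1$ and $\partial_lA_j$ has order $2$.

\begin{proposi}
\label{prop-Response}
There are gauge invariant polynomials $\rho_{x,m}$ in the Taylor coefficients, homogeneous of order $m$ and with coefficients bounded uniformly in $x\in\ZM^d$, for which the following holds. Let $A$ and all its derivatives be bounded, and let $A_\lambda$ be its pull-back under $y'\mapsto y+\lambda(y'-x)$, where $0<\lambda\leq1$. If $\phi$ is a dressed state of order $d+1$ for $H(A_\lambda)=H+O(\lambda)$, then uniformly in $x$ and $y$
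\begin{equation}
\label{eq-Response}
\phi(n_x)-\omega(n_x)\;=\;\sum_{m=1}^d\lambda^m\rho_{x,m}(j_yA)\,+\,O(\lambda^{d+1})\;.
\end{equation}
\end{proposi}

\Proof By Proposition~\ref{prop-Unique} one may take the state $\phi=\omega e^{\delta_S}$ constructed in Proposition~\ref{prop-Exist} from $W=H(A_\lambda)-H$. Expanding the exponential gives
$$
\phi(n_x)-\omega(n_x)\;=\;\sum_{j=1}^d\omega_{x,j}(W,\ldots,W)+O(\lambda^{d+1})\;.
$$
Here $\omega_{x,j}$ is a $j$-linear form built from finitely many commutators and maps $\Ii$. By (L1) it is bounded, uniformly in $x$, also on families $F$ of polynomial growth, $\|F_z\|_{\nu,z}\leq C_\nu\jb{z-x}^{d+1}$.

The $m$-th $\lambda$-derivative of the parallel transport of $A_\lambda$ from $z$ to $z'$ is bounded by $C\jb{z-x}^m\jb{z-z'}^{2m}$. At $\lambda=0$ it is a polynomial of order $m$ in $j_yA$, as the Dyson series shows. Since $H$ is short range, it follows that
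$$
W_z\;=\;\sum_{m=1}^d\lambda^mW_{m,z}+O\big(\lambda^{d+1}\jb{z-x}^{d+1}\big)
$$
in each norm $\|\cdot\|_{\nu,z}$, where $W_{m,z}$ is a polynomial of order $m$ in $j_yA$ with coefficients $O(\jb{z-x}^m)$. Inserting this into the multilinear forms proves \eqref{eq-Response}.

Finally, let $u$ be a gauge transformation with bounded derivatives. By \eqref{eq-Cov}, Proposition~\ref{prop-Unique} applies to its pull-back with the weight $z\mapsto\min\{1,\lambda\jb{z-x}\}$. Since gauge transformations fix $n_x$, the left side of \eqref{eq-Response} changes only by $O(\lambda^{d+1})$. So each $\rho_{x,m}$ is gauge invariant. \EndProof

For $\xi\in{\rm u}(N)$ and a real antisymmetric matrix $B$, the potential $\xi\sum_{j<l}B_{jl}\,y_j\,\dd y_l$ has the constant field strength $\xi\sum_{j<l}B_{jl}\,\dd y_j\wedge\dd y_l$. Let $\rho_x(\xi,B)$ be the value of $\rho_{x,d}$ on its Taylor coefficients at $0$. This is the term of degree $k$ in the perturbation series of the density in a constant field. Its Pfaffian part $\Pf(\partial_B)\rho_x(\xi,B)/(d-1)!!$ is an invariant polynomial of degree $k$ in $\xi$. As $k\leq N$, it can be written in a unique way as
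$$
\frac{\Pf(\partial_B)\,\rho_x(\xi,B)}{(d-1)!!}\;=\;\kappa_x\;\Tr\Big(\frac{\imath\xi}{2\pi}\Big)^k\;+\;\mbox{products of traces of lower powers of }\xi\;.
$$
The number $\kappa_x$ is a local Chern marker. The many-body Chern number is its mean over cubes $\Lambda$:
\begin{equation}
\label{eq-ChDef}
\Ch_d(\omega)\;=\;\lim_{|\Lambda|\to\infty}\;\frac1{|\Lambda|}\sum_{x\in\Lambda}\kappa_x\;.
\end{equation}

\subsection{Equality with the spectral flow}

By an {\em instanton} for $V$ we mean any smooth potential $A$ on $\RM^d$ which equals $V^*\dd V$ outside a bounded set. Its field strength $\Ff=\dd A+A\wedge A$ has compact support. By Chern-Weil theory,
$$
\deg(V)\;=\;\frac1{k!}\int_{\RM^d}\Tr\Big(\frac{\imath\Ff}{2\pi}\Big)^{k}
$$
is, up to a sign convention, the higher winding number of $V$ on the unit sphere. For the Dirac phase it is $\pm1$, by Proposition~3 of \cite{CS}.

\begin{theo}
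\label{theo-Chern}
The limit \eqref{eq-ChDef} exists, uniformly in the position of the cubes, and depends only on $\omega$. For every smooth $V$ which is homogeneous of degree $0$,
$$
\SF(\omega,V)\;=\;\deg(V)\;\Ch_d(\omega)\;.
$$
In particular, $\Ch_d(\omega)\in\ZM$ if $\omega$ is invertible.
\end{theo}

\Proof Consider any sequence of cubes with $|\Lambda|\to\infty$. Pass to a subsequence along which the means of the $\rho_{x,m}$ converge to polynomials $\bar\rho_m$. The means of $\kappa_x$ then converge to some $\bar\kappa$. It suffices to prove $\SF(\omega,V)=\deg(V)\,\bar\kappa$ for all $V$. Indeed, for $N\geq k$ there is a $V$ of degree $1$, so that all limit points $\bar\kappa$ coincide.

\vspace{.1cm}
\noindent{\em Step 1: the spectral flow is the charge of a large instanton.} Let $A$ be an instanton with $A=V^*\dd V$ for $|y|\geq1$. For $z\in\ZM^d$, let $A_{\lambda,z}$ be its pull-back under $y\mapsto\lambda(y-z)$. Then $H(A_{\lambda,z})=H+O(w)$ with the weight $w(x)=(\lambda^{-1}+|x-z|)^{-1}\leq\lambda$. Let $\phi$ be the dressed state of order $d+1$ from Proposition~\ref{prop-Exist}, and $u=V(\,\cdot\,-z)$.

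Fix a site $y$ with $|y-z|\geq2/\lambda$ and use the weight $w^{(y)}$ from \eqref{eq-LocalWeight}. One has $\|u(x)-u(y)\|\leq Cw^{(y)}(x)$. The terms with indices $(x,r)$ of $H(A_{\lambda,z})$ and of $\gamma_u^{-1}H$ agree unless their cube meets the region $|\cdot-z|<1/\lambda$. In that case $r+|x-y|\geq1/(3w(y))$, so that either $w^{(y)}(x)\geq\frac16$ or $r\geq1/(6w(y))$. The difference of the two Hamiltonians is therefore $O((w^{(y)})^{d+1})$. Proposition~\ref{prop-Unique} gives, uniformly in $\lambda$ and $z$,
$$
|(\phi-\omega\gamma_u)(a)|\;\leq\;C\,w(y)^{d+1}\|a\|_{\nu,y}\;,\qquad|y-z|\geq2/\lambda\;.
$$
Hence $\phi$ can be used to compute $\SF(\omega,u)$, and by Proposition~\ref{prop-Properties}(ii)
$$
\SF(\omega,V)\;=\;\sum_x\,(\phi-\omega)(n_x)\;.
$$
The sites $|x-z|\geq2/\lambda$ contribute $O(\lambda)$. For the other $O(\lambda^{-d})$ sites let us use \eqref{eq-Response}. By gauge invariance $\rho_{x,m}(j_yA)=0$ for $|y|>1$. Thus
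$$
\SF(\omega,V)\;=\;\sum_{m=1}^d\lambda^m\sum_{y\in\ZM^d}\rho_{z+y,m}(j_{\lambda y}A)\,+\,O(\lambda)\;.
$$
For fixed $\lambda$ the sum is finite, and the left side does not depend on $z$. Averaging $z$ over the chosen cubes replaces $\rho_{z+y,m}$ by $\bar\rho_m$. The function $y\mapsto\bar\rho_m(j_yA)$ is smooth with compact support. By Poisson summation, the inner sum is then $\lambda^{-d}\int dy\,\bar\rho_m(j_yA)+O(\lambda^\infty)$. Comparing powers of $\lambda$ shows
\begin{equation}
\label{eq-LocalFormula}
\SF(\omega,V)\;=\;\int_{\RM^d}dy\;\bar\rho_d(j_yA)\;.
\end{equation}
The integral is invariant under dilations of $A$, so this holds for every instanton.

\vspace{.1cm}
\noindent{\em Step 2: homotopy invariance.} If $V'$ is homotopic to $V$, an instanton for $V$ can be turned into one for $V'$ by a pure gauge interpolation in a distant annulus. This does not change the integrand in \eqref{eq-LocalFormula}. Together with Proposition~\ref{prop-Properties}(i), it follows that $\SF(\omega,\,\cdot\,)$ is a homomorphism on $\pi_{d-1}(\UN)$. In particular, $\SF(\omega,V\circ L)=\det(L)\,\SF(\omega,V)$ for orthogonal $L$.

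\vspace{.1cm}
\noindent{\em Step 3: reduction to a characteristic form.} The argument is modelled on the invariant theory in the heat equation proof of the index theorem \cite{Gil}. Let $\tilde\rho(j_0A)$ be the average of $\det(L)\,\bar\rho_d(j_0L^*A)$ over all signed permutation matrices $L$. This is a gauge invariant polynomial of order $d$. By Step~2 it can replace $\bar\rho_d$ in \eqref{eq-LocalFormula}.

As $\tilde\rho$ is odd under each coordinate reflection, each of the $d$ space indices occurs an odd number of times in each monomial, and hence exactly once. As $\tilde\rho$ is also antisymmetric under permutations, $\tilde\rho\;\dd y_1\wedge\ldots\wedge\dd y_d$ is a linear combination of wedge products of Lie algebra components of $A$ and $\dd A$. Higher derivatives drop out because $\dd^2=0$. Rewrite this form in terms of $A$ and $\Ff$. At any given point a gauge transformation makes $A$ vanish without changing $\Ff$ there. Therefore
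$$
\tilde\rho\;\dd y_1\wedge\ldots\wedge\dd y_d\;=\;{\cal P}(\Ff)
$$
for an invariant polynomial ${\cal P}$ of degree $k$ on ${\rm u}(N)$.

On a constant field this reads $\tilde\rho(\xi,B)=k!\,{\cal P}(\xi)\,\Pf(B)$. One has $\Pf(\partial_B)\Pf(B)=(d-1)!!$. Moreover $\Pf(\partial_B)\tilde\rho=\Pf(\partial_B)\bar\rho_d$, because the Pfaffian transforms with $\det(L)$. Hence
$$
{\cal P}(\xi)\;=\;\frac{\bar\kappa}{k!}\;\Tr\Big(\frac{\imath\xi}{2\pi}\Big)^k\;+\;\mbox{products of traces of lower powers}\;.
$$
Each form $\Tr(\Ff^j)$ is compactly supported and closed, and thus exact on $\RM^d$. By Stokes' theorem the products integrate to zero. Now \eqref{eq-LocalFormula} gives $\SF(\omega,V)=\bar\kappa\deg(V)$. The last claim of the theorem follows from Theorem~\ref{theo-Invertible}. \EndProof

\section{Fractional spectral flow}
\label{sec-Fractional}

One may ask whether the gap alone forces integrality, as it does for independent fermions. The answer is negative.

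\begin{theo}
\label{theo-Fractional}
Let $d\geq4$, $N=2^{k-1}$ and $V$ be the Dirac phase. There is a pair $(H,\omega)$ satisfying the standing hypothesis with $|\SF(\omega,V)|=1+N/3\notin\ZM$.
\end{theo}

The idea is due to Levin, Burnell, Koch-Janusz and Stern \cite{LBKS}: each fermion of a band insulator is bound to a fractionally charged excitation of a toric code \cite{Kit}. What has to be checked is that this is possible within the CAR algebra, with the gap \eqref{eq-Gap}.

\vspace{.2cm}

\Proof Since the unit sphere is simply connected, $V$ is homotopic to a map with determinant $1$. By Theorem~\ref{theo-Chern} we may thus assume $\det V=1$. Let $P$ be a projection as in Theorem~\ref{theo-Free} with $\Ind(PVP)=\pm1$, for instance from the Dirac model in Section~2.2.4 of \cite{PS}. Denote its fermions by $f_{x,i}$, their number at $x$ by $n^f_x$, and the quasi-free state by $\omega^f$.

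\vspace{.1cm}
\noindent{\em The model.} The empty and the full state of an additional multiplet of $N$ modes form a qubit, on which $u\in\UN$ acts by $1$ and $\det u$. All operators on this qubit are even because $N$ is even. For each positively oriented edge $\ell=(x,y)$, store a variable $e_\ell\in\{0,1,2\}$ in three qubits at $x$, of which exactly one is full. For each site, store $m_x\in\{-K,\ldots,K\}$ in $2K$ qubits, of which the first $m_x+K$ are full. Let $\Pi_x$ project on the span of these states at $x$, and extend operators on each variable by zero. On the range of $\Pi_x$ one has $n_x=n_x^f+Nm_x+{\rm const}$. Set
$$
C_x\;=\;3m_x-n^f_x+\sum_{\ell\ {\rm leaving}\ x}e_\ell-\sum_{\ell\ {\rm entering}\ x}e_\ell\;,
$$
and call a vector {\em admissible} at $x$ if $\Pi_x=\one$ and $C_x=0$ on it.

For $\ell=(x,y)$, let $M_\ell$ raise $e_\ell$ by one if $e_\ell<2$. If $e_\ell=2$, it resets $e_\ell$ to $0$, raises $m_x$ and lowers $m_y$, with the result zero if the range of $m$ is left. Thus $M_\ell$ is symmetric, raises $C_x$ by one and lowers $C_y$ by one. Choose $K$ so large that $|C_x|\leq3$ implies $|m_x|<K$. The cut-off is then never reached when the products below act on admissible vectors.

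For a path, take the ordered product of the $M_\ell$, with $M_\ell^*$ for reversed edges. This defines $M_{xy}$ for a chosen shortest path from $x$ to $y$, and $M_\Box$ for the boundary of a plaquette. Put $P^+=\one-P$, $P^-=P$ and $f^\pm_{x,i}=\sum_{y,j}P^\pm_{xi,yj}M_{xy}f_{y,j}$, and finally
$$
H_x\;=\;\sum_i\Big((f^+_{x,i})^*f^+_{x,i}+f^-_{x,i}(f^-_{x,i})^*\Big)+(\one-\Pi_x)+\chi(C_x\neq0)+\sum_{\Box}|\one-M_\Box|^2\;.
$$
The last sum runs over the plaquettes with lowest corner $x$. The last three terms will be called penalties. This interaction is short range, symmetric and non-negative. Let $H^f_x$ be the first sum with all $M_{xy}$ replaced by $\one$. Up to constants, $H^f$ is the second quantization of $\one-2P$. It satisfies $\omega^f(H^f_x)=0$, as well as \eqref{eq-Gap} with $g=1$.

\vspace{.1cm}
\noindent{\em The state.} For a cube $\Lambda$, let $Z_\Lambda$ be the group of $\ZM_3$-valued currents on the edges touching $\Lambda$ which are divergence free in $\Lambda$. Fix the occupation numbers of the $f$-fermions in $\Lambda$. The configurations $(e,m)$ which are admissible in $\Lambda$ then form one free orbit of $Z_\Lambda$, acting by shifting $e$ modulo $3$ and adjusting $m$. Tensoring each occupation basis vector with the normalized sum over this orbit defines an isometry $\iota_\Lambda$. Its range consists of the admissible $Z_\Lambda$-invariant vectors. On admissible vectors, $M_\Box$ is the shift by the boundary of the plaquette.

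Let $a$ be supported in a cube $X$, let $Y$ be the concentric cube with one more layer of sites, and let $\Lambda\supset Y$. All admissible configurations of $Y$ have the same number of extensions to $\Lambda$. Hence $\Theta(a)=\iota_\Lambda^*a\,\iota_\Lambda$ does not depend on $\Lambda$ and is an observable of the $f$-fermions in $Y$. The map $\Theta$ is unital and completely positive, so that $\omega=\omega^f\Theta$ is a state. Each hopping term of $H_x$ maps orbits bijectively to orbits. It is therefore intertwined by $\iota_\Lambda$, for large $\Lambda$, with the corresponding term of $H_x^f$. The penalties vanish on the range of $\iota_\Lambda$. Consequently, for all $a$,
\begin{equation}
\label{eq-Intertwine}
\Theta(aH_x)\;=\;\Theta(a)H^f_x\;,\qquad\Theta(H_xa)\;=\;H_x^f\Theta(a)\;.
\end{equation}

\vspace{.1cm}
\noindent{\em The gap.} With $a$, $X$, $Y$ as above, let $\Pi_Y$ project on the common kernel of the penalties for the sites and plaquettes in $Y$. Their sum is at least $\one-\Pi_Y$, because on admissible vectors the $M_\Box$ are commuting unitaries of order $3$.

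The relative homology group $H_1(Y,\partial Y;\ZM_3)$ vanishes. So each element of $Z_\Lambda$ is a sum of plaquette boundaries in $Y$ and of a current on edges not touching $X$. The shift by the latter commutes with $a$. Hence $\Pi_Ya\,\iota_\Lambda$ takes values in the admissible $Z_\Lambda$-invariant vectors, that is, $\Pi_Ya\,\iota_\Lambda=\iota_\Lambda\Theta(a)$.

For $a_0=\Pi_Ya$ and $a_1=a-a_0$, this gives $\Theta(a_1)=0$ and $\Theta(a'a_0)=\Theta(a')\Theta(a)$ for all $a'$. By \eqref{eq-Intertwine}, the mixed terms $\omega(a_1^*H_xa_0)$ vanish, and so does $\omega(H_x)$. Therefore
\begin{align*}
-\imath\,\omega(a^*\delta_Ha)
&\;=\;\sum_x\omega^f\big(\Theta(a)^*H_x^f\,\Theta(a)\big)+\sum_x\omega(a_1^*H_xa_1)\\
&\;\geq\;\omega(a_0^*a_0)-|\omega(a)|^2+\omega(a_1^*a_1)\;,
\end{align*}
which is \eqref{eq-Gap} with $g=1$.

\vspace{.1cm}
\noindent{\em The spectral flow.} Insert the monopole along the straight line, both in $H$ and in $H^f$. Since $\det V=1$, the automorphism $\gamma_V$ fixes all operators on the qubits. So \eqref{eq-Intertwine} holds along the whole path, and $\Theta\delta_{H_\alpha}=\delta_{H_\alpha^f}\Theta$ on $\Aa$. By Duhamel's formula $\Theta$ intertwines the two time evolutions.

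Plaquette shifts show that $e_\ell$ is uniformly distributed on each orbit, so $\Theta(e_\ell)=\one$. Together with $\Theta(C_x)=0$ this gives $\Theta(m_x)=n_x^f/3$ and
$$
\Theta(n_x)\;=\;(1+N/3)\,n^f_x+{\rm const}\;.
$$
For all $R$ and $T$, the pumped charge is thus $1+N/3$ times that of the free system. Theorems~\ref{theo-Pump} and \ref{theo-Free} imply $\SF(\omega,V)=(1+N/3)\,\Ind(PVP)$. \EndProof

\end{document}
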